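\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\prl}{(\mathbf{P})_{\lambda}}
\newcommand{\fbi}{(\mathbf{F})_{I}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Diff}{\mathrm{Diff}^{\,4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The generic branch of the plasma problem]
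{The generic branch of a free boundary problem\\ in plasma physics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Hu, Jevnikar and Yang proved that, on most domains, the branch of positive
solutions of the superlinear plasma problem continues as a simple curve, free of
bifurcation points, until the boundary density vanishes. We give a short proof which needs
neither spectral theory nor a continuation procedure. Once the solutions with zero boundary
density are included, the solution set is generically a compact one-dimensional manifold
with boundary, and the branch is one of its arcs. It also follows that the whole branch
converges at its end, with no need to extract subsequences.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\om\subset\R^N$, $N\geq 2$, be a bounded domain of class $C^4$ and let $1<p<p_N$, where
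$p_2=+\infty$ and $p_N=\frac{N}{N-2}$ for $N\geq3$. A classical model for a plasma carrying a
total current $I>0$ in a Tokamak (\cite{BeBr,Te}) asks for a constant $\gamma$ and a function
$v$ such that
\[
-\Delta v=(v)_+^p\ \text{ in }\om,\qquad v=\gamma\ \text{ on }\pa\om,\qquad
-\int_{\pa\om}\frac{\pa v}{\pa\nu}=I. \tag*{$\fbi$}
\]
The substitution $I=\lm^{\frac{p}{p-1}}$, $v=\lm^{\frac1{p-1}}(\al+\lm\psi)$ turns the solutions
with $\gamma\geq0$ into the solutions with $\lm>0$ of the dual problem
\[
\begin{cases}
-\Delta\psi=(\al+\lm\psi)^p\quad\text{in }\om,\\[2pt]
\displaystyle\ino(\al+\lm\psi)^p=1,\\[6pt]
\psi>0\ \text{ in }\om,\qquad \psi=0\ \text{ on }\pa\om,\qquad \al\geq0.
\end{cases} \tag*{$\prl$}
\]
Fix $r\in(0,1)$ and let $C^{2,r}_0(\ov\om)$ be the space of $C^{2,r}(\ov\om)$ functions
vanishing on $\pa\om$. We write $\Sol(\om)$ for the set of all triples
$(\lm,\al,\psi)\in\R^2\times C^{2,r}_0(\ov\om)$ with $\lm\geq0$ which solve $\prl$. A solution
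is called \emph{positive} if $\al>0$, and its \emph{energy} is $E=\frac12\ino|\nabla\psi|^2$.
With the normalization $|\om|=1$, put
\[
\Lambda=\Lambda(\om,2p)=\inf_{w\in H^1_0(\om)\setminus\{0\}}
\frac{\|\nabla w\|_2^2}{\|w\|_{2p}^2},\qquad
\ov\lm=\ov\lm(\om,p)=\sup\{\lm:(\lm,\al,\psi)\in\Sol(\om)\},
\]
and let $\mathcal G(\om)$ be the set of solutions with $\lm<\frac1p\Lambda$. Bartolucci and
Jevnikar \cite{BJ} showed that $\mathcal G(\om)$ is a real analytic curve parametrized by $\lm$,
along which $\al$ decreases and $E$ increases; see \cite{BGJWW,BJWW} for recent extensions.
Bartolucci, Hu, Jevnikar and Yang \cite{BHJY} then proved that $\ov\lm<+\infty$ and described
how $\mathcal G(\om)$ continues on a domain which is generic in the following sense.

\begin{definition}\label{most}
For a bounded $C^4$ domain $\om_0$, let $\Diff(\om_0)$ be the open subset of
$C^4(\ov{\om_0};\R^N)$ formed by the embeddings. A property holds for \emph{most domains} if
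for every such $\om_0$ it holds on $\om=|h(\om_0)|^{-\frac1N}h(\om_0)$ for all $h$ outside a
meager subset of $\Diff(\om_0)$.
\end{definition}

Their main result is the following alternative.

\begin{thmA}[\cite{BHJY}]
Let $p\in(1,p_N)$. For most domains $\om$ there is $\lm_\infty\in(\frac1p\Lambda,\ov\lm\,]$ for
which one of the following holds.

$(i)$ $\mathcal G(\om)$ extends to a real analytic simple curve
$[0,\lm_\infty)\ni\lm\mapsto(\al_\lm,\psi_\lm)$ of positive solutions, along which $\al$
decreases strictly to $0$ and $E$ increases strictly to a limit $E_\infty$. Every sequence
$\lm_n\to\lm_\infty^-$ has a subsequence along which $\psi_{\lm_n}$ converges in
$C^2_0(\ov\om)$ to some $\psi_\infty$ of energy $E_\infty$, with
$(\lm_\infty,0,\psi_\infty)\in\Sol(\om)$.

$(ii)$ $\mathcal G(\om)$ extends to a continuous simple curve
$[0,s_\infty)\ni s\mapsto(\lm(s),\al(s),\psi(s))$ of positive solutions, which has no
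bifurcation points and is locally a one-dimensional real analytic manifold. One has
$\al(s)\to0^+$ and $\lm(s)\to\lm_\infty$ as $s\to s_\infty$. Every sequence $s_n\to s_\infty$
has a subsequence along which $\psi(s_n)$ converges in $C^2_0(\ov\om)$ to some $\psi_\infty$
with $(\lm_\infty,0,\psi_\infty)\in\Sol(\om)$.
\end{thmA}

The purpose of this note is to give a short proof of Theorem A. We obtain it in a slightly
stronger form.

\begin{theorem}\label{main}
Let $p\in(1,p_N)$. For most domains $\om$, the set $\Sol(\om)$ is a finite disjoint union of
compact arcs and circles. One of the arcs has a continuous injective parametrization
\[
[0,s_\infty]\ni s\mapsto(\lm(s),\al(s),\psi(s))\in\R^2\times C^{2,r}_0(\ov\om),
\]
real analytic with nowhere vanishing derivative on $[0,s_\infty)$, such that:

$(a)$ $\lm(0)=0$ and $\mathcal G(\om)$ is the image of an initial interval $[0,s_*)$;

$(b)$ $\al(s)>0$ for $s<s_\infty$, while $\al(s_\infty)=0$ and
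$\Lambda\leq\lm(s_\infty)\leq\ov\lm<+\infty$;

$(c)$ some neighborhood of the arc contains no other point of $\Sol(\om)$.

\noindent In particular $(ii)$ holds with $\lm_\infty=\lm(s_\infty)$ and
$\psi_\infty=\psi(s_\infty)$, and Theorem A follows.
\end{theorem}

\begin{remark}
The two cases of Theorem A are not exclusive, since $(i)$ describes a monotone instance of the
curve in $(ii)$. In \cite{BHJY}, case $(i)$ is obtained when the first eigenvalue of the
linearized problem stays positive along the branch. For completeness we reprove this criterion
as well, see Proposition \ref{mono}. It plays no role in the proof of Theorem \ref{main}.
\end{remark}

The proof in \cite{BHJY} takes place in the region $\al>0$. Transversality with respect to the
domain is first converted into information on the kernel of a nonlocal linearized operator.
The branch is then carried across its degenerate points, one at a time, by a constrained
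version (\cite{BJ}) of the Crandall--Rabinowitz bending theorem (\cite{CR}), and the analyticity
of the eigenvalues prevents these points from accumulating. Lastly, the convergence of $\lm(s)$
is derived from a separate genericity result for the Lane--Emden equation. The later work
\cite{BHJY2} on $-\Delta u=\mu f(u)$ uses the same inductive continuation. We know of no other
proof of Theorem A.

Our argument rests on two observations. The first is that the integral constraint only
normalizes a scaling symmetry of the equation, so that it drops out of the transversality
condition. (This is the scaling which links $\prl$ to $-\Delta u=\mu(1+u)^p$ in
\cite[Section 6]{BHJY}.) The second is that the remaining condition can be verified without
varying $\al$, so that a single computation covers both $\al>0$ and $\al=0$. As a result
$\Sol(\om)$ is generically a compact one-dimensional manifold, whose boundary consists of the
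unique solution with $\lm=0$ and of the solutions with $\al=0$. The arc which starts at $\lm=0$
has a second endpoint, and there $\al$ must vanish. Turning points of $\lm$ need no attention.

The tools are classical. The use of domain variations together with unique continuation is due
to Saut and Temam \cite{ST} and Henry \cite{H}, as is the generic nondegeneracy of
Lane--Emden solutions, which we reprove along the way. Following an arc to its second endpoint
is the familiar device of degree theory (\cite{M}), and the a priori bound is obtained by the
blow-up method of Gidas and Spruck \cite{GS2}. No result of \cite{BHJY,BHJY2,BJ} is assumed.

\medskip
Section \ref{sec2} states the results that we quote and proves two elementary lemmas. The
compactness of $\Sol(\om)$ is shown in Section \ref{sec3} and Theorem \ref{main} is proved in
Section \ref{sec4}. Section \ref{sec5} contains the criterion for case $(i)$.

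\section{\bf Preliminary results}\label{sec2}

Throughout the paper we fix an exponent $t\in(N,+\infty)$, denote by $G$ the inverse of
$-\Delta$ with zero boundary values, and write
\[
z=(\lm,\al,\psi),\qquad \theta=\al+\lm\psi.
\]
We use freely linear elliptic theory (\cite{GT}), the $C^1$ and the analytic implicit function
theorem (\cite{BT}), and the fact that a compact one-dimensional manifold with boundary is a
finite disjoint union of arcs and circles (\cite[Appendix]{M}). Only two more results are
quoted. The first is the parametric form of the Sard--Smale theorem \cite{Sm}, see
\cite[Chapter 5]{H}.

\begin{thmB}
Let $\mathcal U$, $\mathcal H$ be open subsets of separable Banach spaces, let $\mathcal Z$ be a
separable Banach space and let $\Phi:\mathcal U\times\mathcal H\to\mathcal Z$ be of class $C^k$,
$k\geq1$. Assume that, at each zero $(z,h)$ of $\Phi$, the operator $D_z\Phi$ is Fredholm of
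index less than $k$ and $D_{z,h}\Phi$ is onto. Then, for all $h$ outside a meager subset of
$\mathcal H$, the operator $D_z\Phi(z,h)$ is onto at each zero $z$ of $\Phi(\cdot,h)$.
\end{thmB}

The second is the Liouville theorem of \cite{GS1,GS2}, see also \cite[Section 8]{QS}.

\begin{thmC}
Let $p>1$ satisfy $(N-2)p<N+2$ and let $D$ be $\R^N$ or an open half-space. If
$u\in C^2(D)\cap C(\ov D)$ is bounded and nonnegative, $-\Delta u=u^p$ in $D$ and $u=0$ on
$\pa D$, then $u\equiv0$.
\end{thmC}

The next lemma serves only to locate $\mathcal G(\om)$ and $\lm_\infty$. Part $(b)$ and the
use of \eqref{holder} are taken from \cite{BJ}.

\begin{lemma}\label{small}
Let $|\om|=1$.

$(a)$ Every solution with $\al=0$ satisfies $\lm\geq\Lambda$.

$(b)$ For each $\lm\in[0,\frac1p\Lambda)$ there is at most one solution. For $\lm=0$ it is
$z_0=(0,1,G[1])$.
\end{lemma}

\begin{proof}
Since $p<p_N$ we have $\Lambda>0$, and H\"older's inequality gives
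\begin{equation}\label{holder}
\ino w^{p-1}\eta^2\leq\|\eta\|_{2p}^2\leq\frac1\Lambda\ino|\nabla\eta|^2
\qquad\text{if } w\geq0,\ \|w\|_p\leq1,\ \eta\in H^1_0(\om).
\end{equation}
If $\al=0$, then $\ino|\nabla\psi|^2=\lm\ino\theta^{p-1}\psi^2$, and $(a)$ follows.

Given two solutions with the same $\lm$, put $a=\al_1-\al_2$, $\eta=\psi_1-\psi_2$ and
$\omega=p\int_0^1(\tau\theta_1+(1-\tau)\theta_2)^{p-1}d\tau$. Then
$-\Delta\eta=\omega(a+\lm\eta)$ and $a\ino\omega=-\lm\ino\omega\eta$. The second identity
shows that $a\ino\omega\eta\leq0$, so the first one and \eqref{holder} give
\[
\ino|\nabla\eta|^2\leq\lm\ino\omega\eta^2\leq\frac{\lm p}{\Lambda}\ino|\nabla\eta|^2 .
\]
If $\lm p<\Lambda$ this forces $\eta=0$, and then $a=0$. Clearly $z_0$ is a solution.
\end{proof}

The second lemma is a dual form of unique continuation. We prove it by the simplest of
Carleman's weighted estimates.

\begin{lemma}\label{dense}
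If $V\in L^\infty(\om)$, then the functions $\Delta\zeta+V\zeta$ with
$\zeta\in C^\infty_c(\R^N)$ form a dense subspace of $L^t(\om)$.
\end{lemma}

\begin{proof}
Let $\phi\in L^{\frac t{t-1}}(\om)$ annihilate all these functions, and extend $\phi$ and $V$ by
zero. Then $\Delta\phi+V\phi=0$ in the sense of distributions on the whole of $\R^N$. Finitely
many applications of interior regularity and of the Sobolev embedding give $\phi\in H^2(\R^N)$.
For $\tau>0$ the function $g=e^{\tau x_1}\phi$ is supported in $\ov\om$ and solves
\[
\Delta g-2\tau\,\pa_1g+\tau^2g+Vg=0.
\]
Multiply by $\pa_1g$ and integrate over $\R^N$. The first and the third term contribute zero.
Since $\|g\|_2\leq d\,\|\pa_1g\|_2$, where $d$ is the diameter of $\om$, we obtain
\[
2\tau\|\pa_1g\|_2^2=\int_{\R^N}Vg\,\pa_1g\leq d\,\|V\|_\infty\|\pa_1g\|_2^2 .
\]
For large $\tau$ this gives $g=0$. Hence $\phi=0$, and we conclude by the Hahn--Banach theorem.
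\end{proof}

\section{\bf Uniform bounds for the solutions}\label{sec3}

\begin{lemma}\label{compact}
Let $|\om|=1$. Then $\Sol(\om)$ is compact in $\R^2\times C^{2,r}_0(\ov\om)$. In particular
$\ov\lm<+\infty$.
\end{lemma}

\begin{proof}
For a solution $z$ let $m=\max_{\ov\om}\theta$. The constraint gives $\al\leq1\leq m$. Testing
$-\Delta\psi\geq\lm\al^{p-1}\psi$ with the first Dirichlet eigenfunction, we see that
$\lm\al^{p-1}$ does not exceed the first Dirichlet eigenvalue. We claim that
\begin{equation}\label{bound}
\lm m^{p-1}\leq C\quad\text{on }\Sol(\om).
\end{equation}
If not, there are solutions with $\eps_n=(\lm_nm_n^{p-1})^{-\frac12}\to0$. Since
$\lm_n\al_n^{p-1}$ is bounded, $a_n=\al_n/m_n\to0$. Let $x_n$ be a maximum point of $\psi_n$. On
$\om_n=\eps_n^{-1}(\om-x_n)$, the function $u_n(y)=\lm_nm_n^{-1}\psi_n(x_n+\eps_ny)$ satisfies
\[
-\Delta u_n=(a_n+u_n)^p,\qquad 0\leq u_n\leq u_n(0)=1-a_n,\qquad u_n=0\ \text{ on }\pa\om_n.
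\]
The boundaries $\pa\om_n$ flatten as $n\to\infty$, so the interior and boundary $W^{2,t}$
estimates on unit balls hold uniformly in $n$. Thus the $u_n$, extended by zero, are uniformly
Lipschitz on $\R^N$. Along a subsequence, $u_n\to u$ locally uniformly and $\om_n$ converges
locally to a set $D$, which is $\R^N$ if $\mathrm{dist}(0,\pa\om_n)\to\infty$ and a half-space
if this distance stays bounded. The limit satisfies $0\leq u\leq u(0)=1$, vanishes outside $D$
and solves $-\Delta u=u^p$ in $D$. This contradicts Theorem C and proves \eqref{bound}.

As $m\geq1$, \eqref{bound} bounds $\lm$. It also bounds $m$, because $\ino\theta^p=1$ yields
\[
m\leq1+\lm\|\psi\|_\infty\leq1+C\lm\|\theta^p\|_t\leq1+C\lm m^{p-\frac pt}
\leq1+C'm^{1-\frac pt}.
\]
Hence $\psi$, and then $\theta^p$, are bounded in $C^1(\ov\om)$. By the Schauder estimates
$\psi$ is bounded in $C^{2,r'}(\ov\om)$ for any $r'\in(r,1)$, so $\Sol(\om)$ is relatively
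compact. It is closed, since the equation and the constraint pass to the limit, and together
they imply $\psi>0$ by the strong maximum principle.
\end{proof}

\section{\bf Generic structure of the set of solutions}\label{sec4}

For a bounded $C^4$ domain $\om$ of any volume, let
$X_\om=W^{2,t}(\om)\cap W^{1,t}_0(\om)\subset C^1(\ov\om)$ and
\[
\Phi_\om:\R^2\times X_\om\to L^t(\om)\times\R,\qquad
\Phi_\om(z)=\Big(\Delta\psi+\theta_+^p,\ \ino\theta_+^p-1\Big).
\]
This map is of class $C^1$ because $p>1$. It is real analytic on the open set
\[
U_\om=\{z:\theta>0\text{ on }\ov\om\},
\]
where, by the binomial series, $z\mapsto\theta^p$ is analytic with values in the Banach algebra
$C^1(\ov\om)$. The differential $D\Phi_\om$ is a compact perturbation of
$(l,a,\eta)\mapsto(\Delta\eta,0)$, so it is Fredholm of index $1$. In the same way
$D_{\lm,\psi}\Phi_\om$ is Fredholm of index $0$.

At any zero of $\Phi_\om$ the function $\theta_+^p$ is nonnegative, not identically zero, and
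of class $C^{1,\delta}(\ov\om)$ for some $\delta>0$. Schauder theory, the strong maximum
principle and Hopf's lemma then give
\begin{equation}\label{hopf}
\psi\in C^3(\ov\om),\qquad\psi>0\ \text{ in }\om,\qquad\nabla\psi\neq0\ \text{ on }\pa\om.
\end{equation}
Therefore $\Sol(\om)=\Phi_\om^{-1}(0)\cap\{\lm\geq0,\ \al\geq0\}$, and the positive solutions lie
in $U_\om$.

\begin{theorem}\label{generic}
Most domains $\om$ have the following two properties:

$(R1)$ $D\Phi_\om$ is onto at each zero of $\Phi_\om$ in $U_\om$;

$(R2)$ $D_{\lm,\psi}\Phi_\om$ is onto, hence invertible, at each zero of $\Phi_\om$ with
$\al=0$.
\end{theorem}

\begin{proof}
Both properties are invariant under dilations. Indeed, for $c>0$ the linear isomorphism
$Tz=\big(c^{N-2-\frac Np}\lm,\ c^{-\frac Np}\al,\ c^{2-N}\psi(\cdot/c)\big)$ changes $\theta$
into $c^{-\frac Np}\theta(\cdot/c)$, and if $\Phi_\om(z)=(f,b)$ then
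$\Phi_{c\om}(Tz)=(c^{-N}f(\cdot/c),b)$. So we may ignore the normalizing factor in Definition
\ref{most}.

Fix $\om_0$. Composition with $h\in\Diff(\om_0)$ identifies the function spaces on $h(\om_0)$
with those on $\om_0$, and turns $\Phi_{h(\om_0)}$ into
\[
\Phi(z,h)=\Big(\Delta_h\psi+\theta_+^p,\ \int_{\om_0}\theta_+^p\,|\det Dh|-1\Big),\qquad
\Delta_h=\sum_i\Big(\sum_j\big((Dh)^{-1}\big)_{ji}\,\pa_j\Big)^2 .
\]
The coefficients depend analytically on $h$, so $\Phi$ is of class $C^1$, and it is analytic
on $U_{\om_0}\times\Diff(\om_0)$. We apply Theorem B twice: to $\Phi$ restricted to
$z\in U_{\om_0}$, with index $1$ and $k=2$, and to $\Phi$ restricted to $\al=0$, with index $0$
and $k=1$. This gives $(R1)$ and $(R2)$ outside the union of two meager sets, once the
surjectivity hypothesis has been checked.

So let $(z,h)$ be a zero of either restriction, and let $\mathcal R$ be the range of the full
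differential of that restriction at $(z,h)$. Taking $\om=h(\om_0)$ as the reference domain, we
may assume that $h$ is the identity. We have to show that $\mathcal R=L^t(\om)\times\R$.

\medskip
\noindent{\bf STEP 1: the constraint.} For $\tau>0$ we have
\[
\Phi(\tau^{1-p}\lm,\ \tau\al,\ \tau^p\psi,\ h)=(0,\tau^p-1),
\]
and this scaling preserves both $U_\om$ and $\{\al=0\}$. Differentiating at $\tau=1$ gives
$(0,p)\in\mathcal R$. Hence $\mathcal R=\mathcal R_1\times\R$, where $\mathcal R_1$ is the
projection of $\mathcal R$ on $L^t(\om)$.

\medskip
\noindent{\bf STEP 2: the equation.} Let $V=p\lm\theta_+^{p-1}$ and $L=\Delta+V$. Varying $\psi$
shows that $\mathcal R_1$ contains $L(X_\om)$. This subspace is closed and has finite
codimension, so $\mathcal R_1$ is closed too. Next we vary $h$ in a direction
$\xi\in C^4(\ov\om;\R^N)$, as in \cite[Chapter 2]{H}. Since $\nabla\Delta\psi=-V\nabla\psi$,
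\begin{align*}
\frac{d}{d\eps}\Big|_{\eps=0}\Delta_{\mathrm{id}+\eps\xi}\,\psi
&=-2\sum_{i,j}\pa_i\xi_j\,\pa_{ij}\psi-\Delta\xi\cdot\nabla\psi\\
&=\xi\cdot\nabla\Delta\psi-\Delta(\xi\cdot\nabla\psi)=-L(\xi\cdot\nabla\psi).
\end{align*}
Thus $L(\xi\cdot\nabla\psi)\in\mathcal R_1$. As $\psi\in C^3(\ov\om)$ and $\mathcal R_1$ is
closed, this extends by approximation to all $\xi\in C^2(\ov\om;\R^N)$. Given
$\zeta\in C^\infty_c(\R^N)$, we now choose
\[
\xi=\frac{\zeta\,\nabla\psi}{|\nabla\psi|^2+\psi},\qquad
\eta=\frac{\zeta\,\psi}{|\nabla\psi|^2+\psi}.
\]
By \eqref{hopf} the denominator is positive on $\ov\om$, $\xi\in C^2(\ov\om;\R^N)$ and
$\eta\in X_\om$. Since $\zeta=\xi\cdot\nabla\psi+\eta$ in $\om$, we get $L\zeta\in\mathcal R_1$.
By Lemma \ref{dense} the closed subspace $\mathcal R_1$ is dense, so it equals $L^t(\om)$.
\end{proof}

\begin{remark}
We use Sobolev spaces because Theorem B is stated for separable spaces. Lemma \ref{dense} takes
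the place of the final appeal to Hopf's lemma in the surjectivity argument of \cite{BHJY}. It
requires no information on the sign of the annihilating function.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\om$ have unit volume and satisfy $(R1)$ and $(R2)$. By Lemma \ref{compact},
$\Sol=\Sol(\om)$ is compact in $\R^2\times C^{2,r}_0(\ov\om)$, so this space and
$\R^2\times X_\om$ induce the same topology on it. At each $z\in\Sol$ the operator $D\Phi_\om$
is onto and has index $1$. By the implicit function theorem, $\Phi_\om^{-1}(0)$ is near $z$ an
embedded $C^1$ curve $\Gamma_z$, which is real analytic if $\al>0$. There are three cases.
\begin{itemize}
\item If $\lm>0$ and $\al>0$, then $\Sol$ coincides with $\Gamma_z$ near $z$.
\item If $\al=0$, then $\lm>0$ by Lemma \ref{small}, and $\al$ is a local coordinate on
$\Gamma_z$ by $(R2)$. Near $z$, $\Sol$ is the half-curve $\Gamma_z\cap\{\al\geq0\}$.
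\item If $\lm=0$, then $z=z_0$. The operator
$D_{\al,\psi}\Phi_\om(z_0)[a,\eta]=(\Delta\eta+pa,\ pa)$ is invertible, so $\lm$ is a local
coordinate on $\Gamma_z$. Near $z$, $\Sol$ is the half-curve $\Gamma_z\cap\{\lm\geq0\}$.
\end{itemize}
Hence $\Sol$ is a compact one-dimensional $C^1$ manifold with boundary
\[
\pa\Sol=\{z_0\}\cup\{z\in\Sol:\al=0\},
\]
and so it is a finite disjoint union of compact arcs and circles. The component of the boundary
point $z_0$ is an arc, and it satisfies $(c)$ because the other components form a compact set
disjoint from it. This arc meets $\pa\Sol$ exactly in its two endpoints. Therefore $\al=0$ at
the second endpoint and $\al>0$ at all its other points.

Parametrize the arc, starting from $z_0$, by arc length $s\in[0,s_\infty]$ with respect to the
Hilbert norm of $\R^2\times L^2(\om)$. In an analytic chart the speed is positive and analytic,
so $z(s)$ is analytic in $\R^2\times X_\om$, with nonzero derivative, for $0\leq s<s_\infty$.
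The same is true in $\R^2\times C^{2,r}_0(\ov\om)$, since $\psi=G[\theta^p]$ and
$G:C^1(\ov\om)\to C^{2,r}_0(\ov\om)$ is bounded.

By Lemmas \ref{small}$(a)$ and \ref{compact} we have
$\Lambda\leq\lm(s_\infty)\leq\ov\lm<+\infty$, which completes $(b)$. In particular there is a
first $s_*\in(0,s_\infty)$ with $\lm(s_*)=\frac1p\Lambda$. The function $\lm(s)$ maps $[0,s_*)$
onto $[0,\frac1p\Lambda)$, so $(a)$ follows from Lemma \ref{small}$(b)$.
\end{proof}

\section{\bf On the monotone case}\label{sec5}

At a positive solution we set
\[
\omega=p\,\theta^{p-1},\qquad[\phi]=\phi-\frac{\ino\omega\phi}{\ino\omega},\qquad
Q(\phi)=\ino|\nabla\phi|^2-\lm\ino\omega[\phi]^2 .
\]
The first eigenvalue $\sigma_1$ of \cite{BHJY,BJ} is the infimum of
$Q(\phi)/\ino\theta^{p-1}[\phi]^2$ over $H^1_0(\om)\setminus\{0\}$. That $\sigma_1>0$ implies the
monotonicity of $\al$ and $E$ was discovered in \cite{BJ}. Here we check it by three
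integrations by parts.

\begin{proposition}\label{mono}
If $\sigma_1>0$ along the arc of Theorem \ref{main} for all $s\in[0,s_\infty)$, then case $(i)$
of Theorem A holds.
\end{proposition}

\begin{proof}
Let a dot denote $d/ds$. Differentiating $\prl$ gives $-\Delta\dot\psi=\omega\dot\theta$ and
$\ino\omega\dot\theta=0$. The latter means that $\dot\theta=[\dot\theta]$, that is,
\[
\dot\theta=\dot\al+\dot\lm\psi+\lm\dot\psi=\dot\lm[\psi]+\lm[\dot\psi].
\]
Testing the equation for $\dot\psi$ with $\dot\psi$, we find
$Q(\dot\psi)=\dot\lm\ino\omega[\psi][\dot\psi]$. At a point where $\dot\lm=0$ we would get
$\dot\psi=0$ and then $\dot\al=0$, whereas $\dot z\neq0$. Since $\lm(0)=0$ and $\lm\geq0$, it
follows that $\dot\lm>0$ on $[0,s_\infty)$. Testing with $\psi$ instead gives
\[
\dot E=\ino\omega\psi\dot\theta
=\dot\lm\ino\omega[\psi]^2+\frac{\lm}{\dot\lm}\,Q(\dot\psi)>0 .
\]
Finally, since $\omega\theta=p\,\theta^p=-p\Delta\psi$,
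\[
\lm\dot E=\ino\omega\theta\dot\theta=p\ino\theta^p\dot\theta
=p\big(\dot\al+2E\dot\lm+\lm\dot E\big),
\]
so that $p\dot\al=-2pE\dot\lm-(p-1)\lm\dot E<0$. Thus $\lm\in[0,\lm(s_\infty))$ is an analytic
parameter along which $\al$ decreases strictly and $E$ increases strictly. The limits required
in $(i)$ follow from the continuity of the arc at $s_\infty$.
\end{proof}

\end{document}
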